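\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
{\Large Darcy's law in randomly perforated domains:\\[1mm] optimal tail conditions and two-sided error estimates}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{15cm}
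{\small {\bf Abstract:} We study the Stokes system and the Poisson equation in a Lipschitz domain of $\R^d$, $d\geq3$, with Poisson distributed holes at typical distance $\eps$ and with random radii $\eps^\alpha\rho$, $1<\alpha<\frac d{d-2}$. We show that Darcy's law holds almost surely and strongly in $L^2$, for all square integrable forces, if and only if $\E[\rho^{d/\alpha}]<\infty$. It holds in mean square if and only if $\tau^{d/\alpha}\P(\rho>\tau)\to0$. For every law with this last property we determine the mean square error up to multiplicative constants. We also obtain convergence of the pressure.}
\end{minipage}
\end{center}

\bigskip

This paper concerns the slow flow of a viscous fluid past many small random obstacles, in the regime where their friction dominates the viscous forces. Fix $d\geq3$, a bounded Lipschitz domain $D\subset\R^d$ and an exponent $\alpha\in(1,\frac d{d-2})$. Let $\Phi$ be a Poisson point process of intensity $\lambda>0$, whose points carry independent copies $\rho_y$ of a random variable $\rho>0$. We set
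\[
H^\eps:=\bigcup_{y\in\Phi,\ \eps y\in D}\overline{B}(\eps y,\eps^\alpha\rho_y),\qquad D^\eps:=D\setminus H^\eps .
\]
Given $f\in L^2(D)$, let $u_\eps\in H^1_0(D^\eps)$, extended by zero, be the weak solution of one of the problems
\begin{align}
-\Delta u_\eps&=f\quad\text{in }D^\eps,\label{poisson}\\
-\Delta u_\eps+\nabla p_\eps&=f,\quad \dv u_\eps=0\quad\text{in }D^\eps.\label{stokes}
\end{align}
The screening length, the rescaled solution and the effective friction are
\[
\ell:=\eps^{\frac{d-\alpha(d-2)}2},\qquad U_\eps:=\ell^{-2}u_\eps,\qquad \mu:=c_d\lambda\,\E[\rho^{d-2}].
\]
Here $c_d=(d-2)|\mathbb S^{d-1}|$ for \eqref{poisson} and $c_d=\frac{d(d-2)}{d-1}|\mathbb S^{d-1}|$ for \eqref{stokes}, that is, $4\pi$ and $6\pi$ when $d=3$. The expected limit of $U_\eps$ is $u:=\mu^{-1}f$ for \eqref{poisson}. For \eqref{stokes} it is the solution of Darcy's law
\[
\mu u=f-\nabla p,\quad \dv u=0\ \text{ in }D,\qquad u\cdot n=0\ \text{ on }\partial D .
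\]
Two conditions on the radii will play a role, the first of which implies the second:
\begin{gather}
\E[\rho^{d/\alpha}]<\infty,\tag{M}\label{M}\\
\lim_{\tau\to\infty}\tau^{d/\alpha}\,\P(\rho>\tau)=0.\tag{T}\label{T}
\end{gather}
Both give $\mu<\infty$, and both allow the holes to overlap on many different scales.

\medskip

For periodic holes, Darcy's law in this regime is due to Allaire \cite{Allaire}. An error estimate that accounts for the boundary layer was proved by Jing, Lu and Prange \cite{JLP}; see Shen \cite{Shen} for $\alpha=1$. For random holes, the critical case $\alpha=\frac d{d-2}$ leads to Brinkman's equations or their scalar analogue, and is treated in \cite{GHV,GH,GHp,Grates}. In that case, for $d=3$ and equal radii, H\"ofer and Jansen \cite{HJ} found the optimal rate in probability and the law of the fluctuations.

The work closest to ours is that of Giunti \cite{Giunti}. For $d=3$, a star-shaped $C^{1,1}$-domain, $\rho\geq1$ and $f\in L^q$ with $q>2$, it proves that $\E\|U_\eps-u\|_{L^p}^p\to0$ for $p<2$. It assumes \eqref{M} for the Poisson equation. For the Stokes system, its standing assumption, used in the proof, is that a moment of order strictly larger than $3/\alpha$ is finite. Almost sure convergence along sufficiently fast sequences, and an unspecified algebraic rate under stronger assumptions, are indicated there in a remark. Dirichlet problems in the supercritical regime are also studied, through torsional rigidity, in the recent preprint \cite{Sato}; we claim no priority for qualitative convergence in the scalar case.

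\medskip

Our first result removes the extra moment, reaches $p=q=2$, and gives almost sure convergence of the whole family. We write $\|\cdot\|$ for the $L^2$-norm.

\begin{thm}\label{t.main}
The following holds for both \eqref{poisson} and \eqref{stokes}.
\begin{itemize}
\item[(a)] Under \eqref{M}, almost surely, $\lim_{\eps\downarrow0}\|U_\eps-u\|=0$ for every $f\in L^2(D)$.
\item[(b)] Under \eqref{T}, $\lim_{\eps\downarrow0}\E\|U_\eps-u\|^2=0$ for every $f\in L^2(D)$.
\item[(c)] Both conditions are necessary. If \eqref{M} fails, then almost surely $D^\eps=\emptyset$ for arbitrarily small $\eps$. If \eqref{T} fails, then $\limsup_{\eps\downarrow0}\P(D^\eps=\emptyset)>0$.
\end{itemize}
\end{thm}

The necessity of \eqref{M} was already observed in \cite{Giunti}. To describe the error, we define
\[
\omega(r):=r^d+r^{2d-4}\int_r^{\max\{r,\ell\}}\tau^{3-d}\dd\tau,\qquad
\delta_\eps:=\eps^{-d}\,\E\bigl[\omega(\min\{\eps^\alpha\rho,1\})\bigr].
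\]
For $d=3$ we simply have $\omega(r)=r^2\max\{r,\ell\}$. Let $\bar u_\eps\in H^1_0(D)$ solve the deterministic Brinkman system
\[
-\ell^2\Delta\bar u_\eps+\mu_\eps\bar u_\eps+\nabla\bar p_\eps=f,\quad\dv\bar u_\eps=0,\qquad
\mu_\eps:=c_d\lambda\,\E\bigl[\rho^{d-2}\1_{\eps^\alpha\rho\leq1}\bigr],
\]
or its scalar version in the case of \eqref{poisson}.

\begin{thm}\label{t.rate}
Assume \eqref{T}. There are $C,\eps_0>0$, independent of $f\in L^2(D)$, such that for both problems:
\begin{itemize}
\item[(a)] $\E\|U_\eps-\bar u_\eps\|^2\leq C\delta_\eps\|u\|^2$ for all $\eps\leq\eps_0$.
\item[(b)] $\E\|U_\eps-\E U_\eps\|^2\geq C^{-1}\delta_\eps\|u\|^2$ for all $\eps$ small enough, depending on $f$.
\item[(c)] As $\eps\downarrow0$, the error $\E\|U_\eps-u\|^2$ is comparable to $\delta_\eps\|u\|^2+\|\bar u_\eps-u\|^2$. If $u\in H^1(D)$, it is $O(\delta_\eps+\ell)$. If in addition the trace of $u$ on $\partial D$ is not zero, it is comparable to $\delta_\eps+\ell$.
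\end{itemize}
\end{thm}

By (b), no deterministic function approximates $U_\eps$ to a better order than $\bar u_\eps$. The holes may enclose pockets of fluid, in which the pressure is determined only up to separate constants. As in \cite{GHp}, we therefore discard a small set when studying it.

\begin{thm}\label{t.pressure}
Assume \eqref{T} and consider \eqref{stokes}. There are a constant $\Lambda_*$ and events $\mathcal E_\eps$ such that
\[
\hat D^\eps:=D\setminus\bigcup_{y\in\Phi,\ \eps y\in D}\overline B\bigl(\eps y,\Lambda_*\eps^\alpha\max\{\rho_y,1\}\bigr)
\]
lies in one connected component of $D^\eps$ on $\mathcal E_\eps$, we have $\P(\mathcal E_\eps^c)+\E|D\setminus\hat D^\eps|\leq C\delta_\eps$, and
\[
\E\Bigl[\1_{\mathcal E_\eps}\inf_{c\in\R}\|p_\eps-p-c\|_{L^2(\hat D^\eps)}^2\Bigr]\longrightarrow0 .
\]
If $u\in H^1(D)$, the last expectation is $O(\delta_\eps+\ell)$.
\end{thm}

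\begin{rem}
(i) If $\E[\rho^d]<\infty$, then $\delta_\eps$ is of order $\eps^{\frac32(\alpha-1)}$ for $d=3$, of order $\eps^{4(\alpha-1)}|\log\eps|$ for $d=4$, and of order $\eps^{d(\alpha-1)}$ for $d\geq5$. A change of behaviour at $d=4$ was anticipated in \cite{HJ} for the critical case. For $d=3$ and $u\in H^1(D)$ with nonzero trace, we obtain
\[
\bigl(\E\|U_\eps-u\|^2\bigr)^{1/2}\simeq\eps^{\frac34(\alpha-1)}+\eps^{\frac14(3-\alpha)}.
\]
Thus fluctuations dominate for $\alpha<\frac32$ and the boundary layer dominates for $\alpha>\frac32$.

(ii) We do not treat $d=2$, the endpoints of the range of $\alpha$, or point processes other than Poisson. Rates for the pressure are upper bounds only.
\end{rem}

The proofs have three ingredients. The first is a Poincar\'e inequality obtained on cubes of side $\ell$, which contain many holes. It has none of the logarithmic loss that comes from using Voronoi cells as in \cite{Giunti}.

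The second is an approximation of $U_\eps$ by a sum of monopoles, an idea that we take from \cite{GV,HJ}. We truncate the monopoles at distance $\ell$ and subtract the mean of their sum. All errors then become variances of Poisson integrals.

The third is a correction that makes this approximation vanish on the holes. As in \cite{GH}, we treat large holes before small ones and leave a margin around each of them. In \cite{GH,Giunti}, the extra moment bounds the number of steps of this iteration, each of which costs a constant factor. For holes larger than $\ell$ we allow arbitrarily many steps. Holes of different sizes are independent, so that on average a step costs only a factor $1+C\gamma_k$, where $\gamma_k$ is the volume fraction of the holes treated in it.

\medskip

Section \ref{s.setting} fixes the notation and Section \ref{s.uniform} contains the a priori bounds. In Sections \ref{s.rate} and \ref{s.main} we derive Theorems \ref{t.rate} and \ref{t.main} from two lemmas. The harder of the two is proved in Section \ref{s.holes}. Section \ref{s.pressure} deals with the pressure, and two auxiliary proofs are given in the Appendix.

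\section{Setting and notation}\label{s.setting}

Except in the proof of Theorem \ref{t.main}(c), we assume \eqref{T} and take $\eps$ small. We write the proofs for the Stokes system. For the Poisson equation all fields are scalar, and divergence constraints and pressures are omitted. The few constructions that change are pointed out where they occur.

For fixed $\eps$, the pairs $(\eps y,\rho_y)$ with $\eps y\in D$ form a Poisson process $\Pi$ on $D\times(0,\infty)$ with finite intensity $\nu:=\lambda\eps^{-d}\dd x\otimes\mathrm{Law}(\rho)$. For $z=(x_z,\rho_z)$ we put
\[
r_z:=\eps^\alpha\rho_z,\qquad t_z:=\max\{r_z,\eps^\alpha\},\qquad r_{\max}:=\max_{z\in\Pi}r_z .
\]
We refer to $z$ as the hole $\overline B(x_z,r_z)$, and write $r,t$ for the radii associated with $\rho$.

We use the following standard facts \cite{LP}. Mecke's formula states that
\[
\E\sum_{z\in\Pi}F(z,\Pi)=\int\E F(z,\Pi\cup\{z\})\dd\nu(z)\qquad\text{for }F\geq0,
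\]
and similarly for sums over pairs of distinct points. For $g\geq0$ we have $\E\exp\sum_{z\in\Pi} g(z)=\exp\int(e^g-1)\dd\nu$. If $Z$ takes values in a Hilbert space, then $I(Z):=\sum_{z\in\Pi}Z_z-\int Z_z\dd\nu$ is centred and
\begin{equation}\label{isometry}
\E|I(Z)|^2=\int|Z_z|^2\dd\nu,\qquad \E|I(Z)|^4\leq3\Bigl(\int|Z_z|^2\dd\nu\Bigr)^2+\int|Z_z|^4\dd\nu .
\end{equation}

We also use Bogovski\u\i's operator $\mathcal B_O$ of a bounded Lipschitz domain $O$; see \cite[Section III.3]{Galdi} and \cite{GHH}. It maps $L^2$-functions of mean zero linearly and boundedly to $H^1_0(O;\R^d)$, with $\dv\mathcal B_Og=g$. Moreover $\|\mathcal B_O\dv F\|\leq C\|F\|$ whenever $F,\dv F\in L^2(O)$ and $F\cdot n=0$ on $\partial O$.

\subsection{Notation}
Constants, including those implicit in $\lesssim$ and $\simeq$, depend only on $d,\alpha,\lambda,D$ and the law of $\rho$, unless indicated by a subscript. We set $s:=d/\alpha\in(d-2,d)$ and $2^*:=\frac{2d}{d-2}$. The ball $AB$ is the concentric dilate of $B$ by the factor $A$.

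Let $V$ be the space of divergence-free fields in $H^1_0(D)$, extended by zero, and let $V_\eps$ consist of those that vanish on $H^\eps$. Point values refer to the Lebesgue representative, set equal to zero where it is undefined. With $(\cdot,\cdot)$ the scalar product of $L^2(\R^d)$, we write
\[
a(v,w):=\ell^2(\nabla v,\nabla w),\qquad b(v,w):=a(v,w)+\mu_\eps(v,w),\qquad\|v\|_\ell^2:=a(v,v)+\|v\|^2 .
\]
The field $\mu u$ is the orthogonal projection of $f$ onto the $L^2$-closure of $V$. Hence $U_\eps\in V_\eps$ and $\bar u_\eps\in V$ are characterized by
\begin{equation}\label{weak}
a(U_\eps,v)=\mu(u,v)\quad(v\in V_\eps),\qquad b(\bar u_\eps,v)=\mu(u,v)\quad(v\in V).
\end{equation}

\subsection{On the tails of the radii}
Fix $m$ with $d-2<m<\min\{s,d-1\}$, and put $\kappa:=(\alpha-1)(m-d+2)>0$. The volume fraction of the holes is measured by
\[
\gamma_\eps:=\eps^{-d}\,\E[\min\{r,1\}^d].
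\]

\begin{lem}\label{l.radii}
For all $h>0$,
\begin{gather}
\ell^2\eps^{-d}\E[t^{d-2}]\lesssim1,\qquad \ell^{d-m}\eps^{-d}\E[t^m]\lesssim\eps^\kappa,\qquad\eps^{-d}\P(r>h)\lesssim h^{-s},\qquad0\leq\mu-\mu_\eps\lesssim\ell^2,\label{moments}\\
\eps^{d(\alpha-1)}\lesssim\eps^{-d}\E[\min\{t,1\}^d]\lesssim\gamma_\eps\leq\delta_\eps\lesssim\gamma_\eps+\eps^\kappa\longrightarrow0.\label{volume}
\end{gather}
Under \eqref{M}, we have $\sum_n\delta_{\vartheta^n}<\infty$ for every $\vartheta\in(0,1)$, and almost surely $r_{\max}\to0$ as $\eps\downarrow0$.
\end{lem}

The proof is in the Appendix. We use \eqref{moments} and \eqref{volume} without further mention.

\section{Uniform bounds}\label{s.uniform}

\begin{lem}\label{l.poincare}
There are events $\mathcal P_\eps$, with $\P(\mathcal P_\eps^c)\lesssim_N\eps^N$ for every $N$, on which
\[
\|v\|\lesssim\ell\|\nabla v\|\qquad\text{for all }v\in H^1_0(D^\eps).
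\]
Almost surely, $\mathcal P_\eps$ occurs for all sufficiently small $\eps$.
\end{lem}

\begin{proof}
Choose $\rho_0\in(0,1]$ with $\P(\rho\geq\rho_0)>0$. Call a unit lattice cube occupied if it contains a point of $\Phi$ with mark at least $\rho_0$. Cubes are occupied independently, with a probability $p_0>0$.

For $2^{-n-1}<\eps\leq2^{-n}$, group the cubes into blocks of side $N_n:=\lceil2^{n(\alpha-1)(d-2)/2}\rceil$, so that $\eps N_n\simeq\ell$. Let $\mathcal P_\eps$ be the event that a fraction at least $p_0/2$ of the cubes is occupied in every block meeting $B(0,2^{n+1}\sup_D|x|)$. This event depends only on $n$. By Hoeffding's inequality, $\P(\mathcal P_\eps^c)\lesssim2^{nd}\exp(-p_0^2N_n^d/2)$, which gives both probabilistic claims.

Let $Q$ be a block, rescaled by $\eps$, that meets $D$. If $Q\not\subset D$, then $v$ vanishes on a fixed fraction of $2Q$, and so $\int_Q|v|^2\lesssim\ell^2\int_{2Q}|\nabla v|^2$.

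Suppose that $Q\subset D$, and let $q\subset Q$ be a rescaled occupied cube. Then $v$ vanishes on a subset of $q$ of measure $\gtrsim\eps^{\alpha d}$. The Sobolev--Poincar\'e inequality $\|v-\fint_qv\|_{L^{2^*}(q)}\lesssim\|\nabla v\|_{L^2(q)}$ therefore gives $|\fint_qv|^2\lesssim\eps^{-\alpha(d-2)}\int_q|\nabla v|^2$. Since $\eps\leq\ell$, it follows that $\int_q|v|^2\lesssim\ell^2\int_q|\nabla v|^2$. The occupied cubes fill a fixed fraction of $Q$, so Poincar\'e's inequality in $Q$ yields $\int_Q|v|^2\lesssim\ell^2\int_Q|\nabla v|^2$. We conclude by summing over $Q$.
\end{proof}

From \eqref{weak}, this lemma and Poincar\'e's inequality in $D$, we get
\begin{equation}\label{apriori}
\|\bar u_\eps\|_\ell\lesssim\|u\|,\qquad\|U_\eps\|_\ell\lesssim\|u\|\ \text{ on }\mathcal P_\eps,\qquad\|U_\eps\|_\ell\lesssim\ell^{-2}\|u\|\ \text{ always}.
\end{equation}

\begin{lem}\label{l.brinkman}
The quantity $\mathfrak b_\eps:=\|\bar u_\eps-u\|^2+\ell^2\|\nabla\bar u_\eps\|^2$ tends to zero. If $u\in H^1(D)$, then $\mathfrak b_\eps\lesssim_u\ell$. If moreover $u$ has nonzero trace, then $\|\bar u_\eps-u\|^2\gtrsim_u\ell$.
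\end{lem}

\begin{proof}
The field $\bar u_\eps$ minimizes $a(v,v)+\mu_\eps\|v-\frac\mu{\mu_\eps}u\|^2$ over $V$. Thus
\[
\mathfrak b_\eps\lesssim\|v-u\|^2+\ell^2\|\nabla v\|^2+\ell^4\|u\|^2\qquad\text{for every }v\in V,
\]
and the first claim follows by density.

Let $u\in H^1(D)$ and $F:=(1-\dist(\cdot,\partial D)/\ell)_+\,u$. Then $\|F\|^2+\ell^2\|\nabla F\|_{L^2(D)}^2\lesssim\ell\|u\|_{H^1(D)}^2$ and $F\cdot n=0$ on $\partial D$. The choice $v=u-F+\mathcal B_D\dv F$, or $v=u-F$ in the scalar case, gives the second claim.

For the third, apply the trace inequality $\|w\|_{L^2(\partial D)}^2\lesssim\|w\|\,\|w\|_{H^1(D)}$ to $w=u-\bar u_\eps$, whose $H^1$-norm is $\lesssim_u\ell^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{t.rate}}\label{s.rate}

We begin with a truncated version of the flow around one ball. Set
\[
g(\tau):=1\quad(\tau\leq1),\qquad g(\tau):=\tfrac d2\tau^{2-d}-\tfrac{d-2}2\tau^{-d}\quad(\tau\geq1),
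\]
and note that $g\in C^{1,1}$. Fix a smooth cut-off $\eta$, equal to $1$ on $[0,\frac12]$ and to $0$ on $[\frac34,\infty)$. For $4r\leq R\leq\ell$ let $k(\tau):=\eta(\tau/R)g(\tau/r)$. With $\hat x=x/|x|$, we define a matrix field $W_{r,R}$ by
\begin{equation}\label{W}
W_{r,R}(x)e:=k(|x|)e+\frac{|x|k'(|x|)}{d-1}\bigl(e-(e\cdot\hat x)\hat x\bigr),\qquad e\in\R^d .
\end{equation}
This is the divergence of the antisymmetric matrix $\frac{k(|x|)}{d-1}(e\otimes x-x\otimes e)$, and so it is divergence-free. In the scalar case we take $W_{r,R}:=\eta(|x|/R)\min\{1,r/|x|\}^{d-2}$. In both cases $W=W_{r,R}$ is the identity on $B(0,r)$, is supported in $B(0,R)$, and satisfies
\begin{equation}\label{W.bounds}
\begin{gathered}
|W|\lesssim\min\{1,r/|x|\}^{d-2},\qquad|\nabla W|\lesssim r^{d-2}|x|^{1-d}\1_{|x|>r},\qquad\|W\|^2\lesssim\omega(r),\qquad\|\nabla W\|^2\lesssim r^{d-2},\\
e\cdot W(x)e\geq\tfrac12(r/|x|)^{d-2}|e|^2\quad\text{for }r<|x|<R/2 .
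\end{gathered}
\end{equation}

Let $L\geq4$ be a constant that will be fixed in Section \ref{s.holes}, and put
\[
R(x):=\min\{\ell,\dist(x,\partial D)\},\qquad\cM:=\{z:Lt_z\leq R(x_z)\}.
\]
For $\phi\in V$ we define $Z_z\in V$ and the random fields $\zeta_\phi,\Psi_\phi\in V$ by
\[
Z_z:=\1_\cM(z)\,W_{r_z,R(x_z)}(\cdot-x_z)\,\phi(x_z),\qquad\zeta_\phi:=I(Z),\qquad\Psi_\phi:=\phi-\zeta_\phi .
\]
By \eqref{isometry} and \eqref{W.bounds},
\begin{equation}\label{zeta}
\E\|\zeta_\phi\|^2\lesssim\delta_\eps\|\phi\|^2,\qquad\E\|\zeta_\phi\|_\ell^2\lesssim\|\phi\|^2 .
\end{equation}
The next two lemmas say that $\Psi_\phi$ almost satisfies the right equation and almost vanishes on the holes.

\begin{lem}\label{l.residual}
For every $\phi\in V$ there are a random variable $X_\phi$ and a random function $\pi_\phi$, with $\E X_\phi^2\lesssim\delta_\eps\|\phi\|_\ell^2$ and $\E\|\pi_\phi\|^2\lesssim\ell^2\|\phi\|^2$, such that
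\[
\bigl|a(\Psi_\phi,v)-b(\phi,v)+(\pi_\phi,\dv v)\bigr|\leq X_\phi\|v\|_\ell
\]
for all $v\in H^1(\R^d)$ that vanish on the holes centred in $\supp\phi$.
\end{lem}

\begin{lem}\label{l.admissible}
There are events $\mathcal A_\eps$ with $\P(\mathcal A_\eps^c)\lesssim\delta_\eps$ and the following property. For every $\phi\in V$ there is a random field $P_\eps\phi$ which, on $\mathcal A_\eps$, belongs to $V_\eps$, is supported within distance $C(\ell+r_{\max})$ of $\supp\phi$, and satisfies
\[
\E\bigl[\1_{\mathcal A_\eps}\|P_\eps\phi-\Psi_\phi\|_\ell^2\bigr]\lesssim\delta_\eps\|\phi\|_\ell^2 .
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{t.rate}]
We write $U=U_\eps$, $\bar u=\bar u_\eps$ and $\mathcal E_\eps:=\mathcal A_\eps\cap\mathcal P_\eps$.

\smallskip
\noindent\emph{Step 1: Upper bound.} On $\mathcal E_\eps$ the field $v:=U-P_\eps\bar u$ lies in $V_\eps$. By Lemma \ref{l.poincare}, \eqref{weak} and Lemma \ref{l.residual},
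\[
\|v\|_\ell^2\lesssim a(v,v)=b(\bar u,v)-a(\Psi_{\bar u},v)+a(\Psi_{\bar u}-P_\eps\bar u,v)\leq\bigl(X_{\bar u}+\|\Psi_{\bar u}-P_\eps\bar u\|_\ell\bigr)\|v\|_\ell .
\]
We use Lemma \ref{l.admissible} on $\mathcal E_\eps$ and \eqref{apriori} on its complement, and obtain
\begin{equation}\label{key}
\E\bigl[\1_{\mathcal E_\eps}\|U-\Psi_{\bar u}\|_\ell^2\bigr]+\E\bigl[\1_{\mathcal E_\eps^c}\|U-\bar u\|_\ell^2\bigr]\lesssim\delta_\eps\|u\|^2 .
\end{equation}
Together with \eqref{zeta}, this proves (a).

\smallskip
\noindent\emph{Step 2: Lower bound by the volume of the holes.} Let $u\neq0$ and $\Var U:=\E\|U-\E U\|^2$. Since $D$ is Lipschitz and $\gamma_\eps\to0$, every $x\in D$ satisfies
\[
\P(x\in H^\eps)=1-\exp\bigl(-\lambda\eps^{-d}\E|D\cap B(x,r)|\bigr)\gtrsim\gamma_\eps .
\]
Now $U=0$ on $H^\eps$, and $\E U\to u$ by (a) and Lemma \ref{l.brinkman}. Hence, for small $\eps$,
\begin{equation}\label{lower1}
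\Var U\geq\int_D|\E U(x)|^2\,\P(x\in H^\eps)\dd x\gtrsim\gamma_\eps\|u\|^2 .
\end{equation}

\noindent\emph{Step 3: Lower bound by the fluctuations.} Let $\theta\in(0,1/L)$. For a field $w$, let $Jw$ be $w$ minus its averages over balls of radius $\theta\ell$. Then
\[
\|Jw\|\leq2\|w\|,\qquad\|Jw\|\leq\theta\|w\|_\ell .
\]
Choose a divergence-free $\phi\in C_c^\infty(D)$ with $\|\phi-u\|\leq\theta\|u\|$, and put $Y:=U-\bar u+\zeta_\phi$.

On $\mathcal E_\eps$ we decompose $Y=(U-\Psi_{\bar u})+\zeta_{\phi-\bar u}$. The first term is controlled by \eqref{key}, and the second by \eqref{zeta} and $\bar u\to u$. On $\mathcal E_\eps^c$ we use \eqref{key} for $U-\bar u$. For $\zeta_\phi$, the bounds \eqref{isometry} and $\|Z_z\|^2\lesssim_\phi\omega(r_z)\lesssim\ell^d$ give
\[
\E\bigl[\1_{\mathcal E_\eps^c}\|\zeta_\phi\|^2\bigr]\lesssim_\phi\delta_\eps^{1/2}(\delta_\eps^2+\delta_\eps\ell^d)^{1/2}=o(\delta_\eps).
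\]
Altogether, $\E\|JY\|^2\lesssim\theta^2\delta_\eps\|u\|^2$ for small $\eps$. Since $J\zeta_\phi=J(Y-\E Y)-J(U-\E U)$, we get
\begin{equation}\label{lower2}
\E\|J\zeta_\phi\|^2\lesssim\Var U+\theta^2\delta_\eps\|u\|^2 .
\end{equation}

We now bound the left-hand side from below. For small $\eps$ we have $R=\ell$ on $\supp\phi$. By \eqref{W.bounds}, the averages of $W_{r,\ell}$ over balls of radius $\theta\ell$ are $\lesssim(r/\theta\ell)^{d-2}$. So there is $c_0=c_0(d)\in(0,1)$ such that, for unit vectors $e$,
\[
|J(W_{r,\ell}e)(x)|\geq\tfrac14(r/|x|)^{d-2}\qquad\text{if }r<|x|<2c_0\theta\ell .
\]
As $\tau^{3-d}$ is nonincreasing, it follows for $r\leq c_0\theta\ell$ that
\[
\|J(W_{r,\ell}e)\|^2\gtrsim r^{2d-4}\int_r^{r+c_0\theta\ell}\tau^{3-d}\dd\tau\geq c_0\theta\,(\omega(r)-r^d).
\]
Holes of this size centred in $\supp\phi$ belong to $\cM$. For $r>c_0\theta\ell$ we have $\omega(r)\leq C_\theta r^d$. Hence \eqref{isometry} gives $\E\|J\zeta_\phi\|^2\geq c\,\theta(\delta_\eps-C_\theta\gamma_\eps)\|\phi\|^2$.

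We insert this in \eqref{lower2} and fix $\theta$ small, independently of $f$. This yields $\delta_\eps\|u\|^2\lesssim\Var U+\gamma_\eps\|u\|^2$, and (b) follows from \eqref{lower1}.

\smallskip
\noindent\emph{Step 4: Proof of (c).} The upper bound follows from (a). For the lower bound, (b) gives $\delta_\eps\|u\|^2\lesssim\E\|U-u\|^2$, and then (a) gives $\|\bar u-u\|^2\lesssim\E\|U-u\|^2$. The remaining statements follow from Lemma \ref{l.brinkman}.
\end{proof}

\subsection{Proof of Lemma \ref{l.residual}}
Without the cut-off and for $r=1$, formula \eqref{W} is the classical Stokes flow outside the unit ball. Its pressure is $\frac{d(d-2)}{d-1}\,e\cdot x\,|x|^{-d}$ outside the ball, and we take it to be zero inside. A direct computation shows that $-\partial_{|x|}(We)+(\text{pressure})\,\hat x$ equals the constant $\frac{d(d-2)}{d-1}e$ on the outer side of the unit sphere.

We rescale this pressure, multiply it by $\eta(|x|/R)$, and call the result $q\cdot e$. Then $\|q\|^2\lesssim r^{d-2}$, and for $v\in H^1(\R^d)$
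\begin{equation}\label{one.ball}
(\nabla W_{r,R}e,\nabla v)=(q\cdot e,\dv v)+c_dr^{d-2}e\cdot\fint_{\partial B(0,r)}v-(Ge,v).
\end{equation}
The term $G$ comes from the cut-off and satisfies $|G|\lesssim r^{d-2}R^{-d}\1_{B(0,R)}$. The same identity holds in the scalar case with $q=0$.

Let $\|\cdot\|_*$ be the norm dual to $\|\cdot\|_\ell$ on $H^1(\R^d)$. By the inequalities of H\"older and Sobolev,
\[
\|\ell^2G\|_*^2\lesssim\ell^2r^{2d-4}R^{2-d}\lesssim(\ell/R)^2\,\omega(r).
\]
For $z\in\cM$ let $q_z,G_z$ be the corresponding fields centred at $x_z$, and let them be zero for $z\notin\cM$. Put
\[
\pi_\phi:=I\bigl(\ell^2q_z\cdot\phi(x_z)\bigr),\qquad\xi:=I\bigl(\ell^2G_z\phi(x_z)\bigr).
\]
Hardy's inequality in $D$ gives $\|\ell\phi/R\|\lesssim\|\phi\|_\ell$. By \eqref{isometry}, we deduce that $\E\|\pi_\phi\|^2\lesssim\ell^2\|\phi\|^2$ and $\E\|\xi\|_*^2\lesssim\delta_\eps\|\phi\|_\ell^2$.

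Let $v$ be as in the statement. In the sum over $z\in\Pi$, the surface terms of \eqref{one.ball} vanish. Only their compensator remains, so that
\[
a(\Psi_\phi,v)+(\pi_\phi,\dv v)=a(\phi,v)+(\xi,v)+c_d\int_\cM\ell^2r_z^{d-2}\phi(x_z)\cdot\fint_{\partial B(x_z,r_z)}v\ \dd\nu .
\]
We compare the last term with
\[
\mu_\eps(\phi,v)=c_d\int_{\{r_z\leq1\}}\ell^2r_z^{d-2}\phi(x_z)\cdot v(x_z)\dd\nu .
\]
On $\cM$ we use $\|v(\cdot+h)-v\|\leq|h|\|\nabla v\|$. Outside $\cM$ we use $1\leq Lt_z/R(x_z)$. The difference is then bounded by a constant times
\[
\ell\eps^{-d}\E[t^{d-1}\1_{r\leq1}]\,\bigl(\|\phi\|\,\ell\|\nabla v\|+\|\ell\phi/R\|\,\|v\|\bigr).
\]
By Cauchy--Schwarz, the square of the first factor is at most $\ell^2\eps^{-d}\E[t^{d-2}]\cdot\eps^{-d}\E[t^d\1_{r\leq1}]\lesssim\gamma_\eps$. The lemma follows with $X_\phi:=\|\xi\|_*+C\gamma_\eps^{1/2}\|\phi\|_\ell$. \qed

\section{Proof of Theorem \ref{t.main}}\label{s.main}

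Part (b) follows from Theorem \ref{t.rate}(a) and Lemma \ref{l.brinkman}.

\begin{proof}[Proof of (a)]
The estimates above are summable along geometric sequences. We pass to the other values of $\eps$ by dilation: since $\alpha>1$, the radii decrease faster than the distances. A subscript on $a$ indicates the value of $\eps$.

\smallskip
\noindent\emph{Step 1: Geometric sequences.} Let $\mathcal D$ be a countable set of divergence-free fields in $C^\infty_c(D)$ that is $L^2$-dense in $V$. For $\phi\in\mathcal D$ and rational $\vartheta\in(\frac12,1)$, put $\eps_n:=\vartheta^n$ and $\phi_n:=P_{\eps_n}\phi$.

We apply Lemmas \ref{l.radii}, \ref{l.residual} and \ref{l.admissible}, the bound \eqref{zeta} and the Borel--Cantelli lemma. Almost surely, the following holds for all such $\phi$ and $\vartheta$. We have $\phi_n\in V_{\eps_n}$ for large $n$, $\phi_n\to\phi$ in $L^2$, and $\supp\phi_n$ lies in a shrinking neighbourhood of $\supp\phi$. Moreover,
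\begin{equation}\label{quenched}
|a_{\eps_n}(\phi_n,v)-\mu(\phi,v)|\leq o(1)\bigl(a_{\eps_n}(v,v)+\|v\|^2\bigr)^{1/2},
\end{equation}
uniformly over divergence-free $v\in H^1(\R^d)$ that vanish on those holes of $H^{\eps_n}$ which are centred in $\supp\phi$. Taking $v=\phi_n$ shows that $a_{\eps_n}(\phi_n,\phi_n)$ is bounded, and then that it converges to $\mu\|\phi\|^2$.

We fix a realization with these properties, for which in addition $r_{\max}\to0$ and $\mathcal P_\eps$ occurs for all small $\eps$. This choice does not depend on $f$.

\smallskip
\noindent\emph{Step 2: Dilations.} Fix $f$ and $\phi\in\mathcal D$. Let $d_0:=\dist(\supp\phi,\partial D)$, and take $\vartheta$ with $(\vartheta^{-1}-1)\sup_D|x|\leq d_0/8$. Given $\eps$, define $n$ by $\eps_{n+1}<\eps\leq\eps_n$. We write $o_\vartheta$ for any quantity with $\limsup_{\eps\downarrow0}|o_\vartheta|\leq C_{f,\phi}(1-\vartheta)$.

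Let $w_\eps(x):=\phi_n(\eps_nx/\eps)$. For small $\eps$, its support lies in $D$, at distance at least $d_0/2$ from $\partial D$. If $y\in\Phi$ and $\eps_ny\in D$, then $w_\eps$ vanishes on the ball with centre $\eps y$ and radius $\eps\eps_n^{\alpha-1}\rho_y\geq\eps^\alpha\rho_y$. The other holes of $H^\eps$ are centred within $d_0/8$ of $\partial D$, and they miss the support because $r_{\max}\to0$. Therefore
\begin{equation}\label{recovery}
w_\eps\in V_\eps,\qquad\|w_\eps-\phi\|=o_\vartheta,\qquad a_\eps(w_\eps,w_\eps)=\mu\|\phi\|^2+o_\vartheta .
\end{equation}

In the same way, $v_\eps(x):=U_\eps(\eps x/\eps_{n+1})$ vanishes on the holes of $H^{\eps_{n+1}}$ centred in $\supp\phi$. We insert \eqref{quenched} in the inequality
\[
a_{\eps_{n+1}}(v_\eps,v_\eps)\geq2a_{\eps_{n+1}}(\phi_{n+1},v_\eps)-a_{\eps_{n+1}}(\phi_{n+1},\phi_{n+1})
\]
and undo the dilation. Using \eqref{apriori}, we find
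\[
\mu(u,U_\eps)=a_\eps(U_\eps,U_\eps)\geq2\mu(\phi,U_\eps)-\mu\|\phi\|^2+o_\vartheta .
\]
Replacing $\phi$ by $u$ in the scalar product on the right gives
\[
\mu(u,U_\eps)\leq\mu\|\phi\|^2+C\|u\|\,\|u-\phi\|+o_\vartheta .
\]

\noindent\emph{Step 3: Conclusion.} By Lemma \ref{l.poincare}, \eqref{weak}, \eqref{recovery} and the last inequality,
\begin{align*}
\|U_\eps-w_\eps\|^2&\lesssim a_\eps(U_\eps-w_\eps,U_\eps-w_\eps)=\mu(u,U_\eps)-2\mu(u,w_\eps)+a_\eps(w_\eps,w_\eps)\\
&\leq2\mu(\phi-u,\phi)+C\|u\|\,\|u-\phi\|+o_\vartheta .
\end{align*}
We let $\eps\downarrow0$, then $\vartheta\uparrow1$, and finally $\phi\to u$.
\end{proof}

\begin{proof}[Proof of (c)]
Choose a ball $B_0\subset D$ whose images under the maps $x\mapsto2^nx$ are disjoint. If $\Phi$ has a point $y$ with $\eps y\in B_0$ and $\eps^\alpha\rho_y>\diam D$, then $D^\eps=\emptyset$. This event has probability
\[
1-\exp\bigl(-\lambda|B_0|\,\eps^{-d}\,\P(\rho>\eps^{-\alpha}\diam D)\bigr),
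\]
which does not tend to zero if \eqref{T} fails. Along $\eps=2^{-n}$ these events are independent, and their probabilities are not summable if \eqref{M} fails. The second Borel--Cantelli lemma concludes the proof.
\end{proof}

\section{Proof of Lemma \ref{l.admissible}}\label{s.holes}

All corrections are built from the following local operator, which is constructed in the Appendix. The field $w-Sw$ vanishes on the ball $B$, and still vanishes on a given obstacle $F$.

\begin{lem}\label{l.local}
There are $A\geq2$ and $t_0,C_0>0$, depending only on $D$, with the following property. Let $B$ be a ball of radius $t\leq t_0$, and let $F$ be empty, a closed ball, or $\R^d\setminus D$. There is a linear map $S$ that sends each divergence-free $w\in H^1(AB)$ vanishing on $F\cap AB$ to a divergence-free $Sw\in H^1_0(AB)$, such that $Sw=w$ on $B$, $Sw=0$ on $F$, and
\[
\|Sw\|_{L^q}\leq C_0\|w\|_{L^q(AB)}\quad(q=2,2^*),\qquad\|\nabla Sw\|\leq C_0\bigl(\|\nabla w\|_{L^2(AB)}+t^{-1}\|w\|_{L^2(AB)}\bigr).
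\]
\end{lem}

We extend $Sw$ by zero. Since $Sw$ depends linearly on $w|_{AB}$,
\begin{equation}\label{erosion}
w=0\text{ on }B(x,\varrho)\quad\Longrightarrow\quad Sw=0\text{ on }B(x,\varrho-2At).
\end{equation}
All choices below are made by fixed measurable rules. We fix the constants
\[
K:=\lceil2\alpha d/\kappa\rceil,\qquad\Lambda_j:=(4A)^{K-j}\quad(1\leq j\leq K),\qquad\Lambda:=A\Lambda_1,\qquad L:=10\Lambda .
\]
A hole $z$ is \emph{small} if $Lt_z\leq\ell$, and \emph{large} otherwise. The small and the large holes are independent, and $\cM$ contains only small holes.

\subsection{Small holes}
For a small hole $z$ we put
\[
B_z^*:=B(x_z,\Lambda t_z),\qquad\cN_z(w):=\ell^2\int_{B_z^*}\bigl(|\nabla w|^2+t_z^{-2}|w|^2\bigr).
\]

\begin{lem}\label{l.event}
There is an event $\mathcal S_\eps$, depending only on the small holes, with $\P(\mathcal S_\eps^c)\lesssim\eps^{\alpha d}$, on which:
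\begin{itemize}
\item[(i)] no point lies in more than $K$ of the balls $\overline B(x_z,KLt_z)$ with $z$ small;
\item[(ii)] $\sum_{z\text{ small}}\cN_z(w)\lesssim\|w\|_\ell^2$ for all $w\in H^1(\R^d)$.
\end{itemize}
\end{lem}

\begin{proof}
Take an $\eps^\alpha$-net of the $1$-neighbourhood of $D$, with $\lesssim\eps^{-\alpha d}$ points. For a point $x$ of the net, the number of small holes with $|x-x_z|\leq(KL+1)t_z$ is a Poisson variable of mean $\lesssim\eps^{-d}\E[t^d\1_{t\leq\ell}]\lesssim\eps^\kappa$. It exceeds $K$ with probability $\lesssim\eps^{\kappa K}\leq\eps^{2\alpha d}$. Since $t_z\geq\eps^\alpha$, a union bound gives (i).

For (ii), define $g_x(z):=\min\{1,t_z/|x-x_z|\}^{d-2}\1_{|x-x_z|\leq4\ell}$ for small $z$, and $g_x(z):=0$ for large $z$. As $m\leq2d-4$,
\[
\int g_x\dd\nu\lesssim\ell^2\eps^{-d}\E[t^{d-2}]\lesssim1,\qquad\int g_x^2\dd\nu\lesssim\ell^{d-m}\eps^{-d}\E[t^m]\lesssim\eps^\kappa .
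\]
For $0\leq g\leq1$ and $\theta>0$ we have $e^{\theta g}-1\leq\theta g+e^\theta g^2$. The exponential Chebyshev inequality with $e^\theta=\eps^{-\kappa}$ then gives
\[
\P\Bigl(\sum_{z\in\Pi}g_x(z)>H\Bigr)\lesssim\eps^{\kappa(H-C)} .
\]
We fix $H$ so large that the right-hand side is at most $\eps^{2\alpha d}$, and take a union bound over the net. Outside an event of probability $\lesssim\eps^{\alpha d}$, we obtain
\begin{equation}\label{potential}
\sup_{x\in\R^d}\ \sum_{z\text{ small},\ |x-x_z|\leq3\ell}\min\{1,t_z/|x-x_z|\}^{d-2}\lesssim1 .
\end{equation}

Let $\mathfrak m:=\sum_{z\text{ small}}t_z^{-2}\1_{B_z^*}$, and let $Q$ be a ball of radius $\ell$. By \eqref{potential}, the Newtonian potential $\mathfrak u\geq0$ of $\mathfrak m\1_Q$ is bounded on $Q$ by a constant. For $w\in C_c^\infty(Q)$, we test $-\Delta\mathfrak u=\mathfrak m\1_Q$ with $|w|^2/(1+\mathfrak u)$ and get
\[
\int\frac{\mathfrak m|w|^2}{1+\mathfrak u}\leq\int\Bigl(\frac{2|w||\nabla w||\nabla\mathfrak u|}{1+\mathfrak u}-\frac{|w|^2|\nabla\mathfrak u|^2}{(1+\mathfrak u)^2}\Bigr)\leq\int|\nabla w|^2 .
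\]
A partition of unity at scale $\ell$ yields $\ell^2\int\mathfrak m|w|^2\lesssim\|w\|_\ell^2$ for all $w\in H^1(\R^d)$. The gradient terms in (ii) are controlled by (i).
\end{proof}

We order the small holes by nonincreasing $t_z$, breaking ties by a fixed rule. We write $z'\prec z$ if $z'$ precedes $z$ and $|x_z-x_{z'}|\leq Lt_{z'}$. Two distinct small holes with $|x_z-x_{z'}|\leq L\max\{t_z,t_{z'}\}$ are thus always related by $\prec$.

The \emph{level} of $z$ is the largest $j$ for which there is a chain $z_1\prec\dots\prec z_j=z$. On $\mathcal S_\eps$ all levels are at most $K$: the last centre of a chain of length $K+1$ would violate Lemma \ref{l.event}(i). We call $z$ \emph{good} if it has level $1$ and belongs to $\cM$.

\begin{lem}\label{l.small}
Assume that $\mathcal S_\eps$ occurs, and let $\mathcal G$ be any set of good holes. Let $w\in H^1_0(D)$ be divergence-free in $B_z^*$ for each small $z$. For $z\in\mathcal G$, let $w_z\in H^1(B_z^*)$ be divergence-free and equal to $w$ on the hole $z$. Then there is $w'\in H^1_0(D)$ that vanishes on all small holes and satisfies $\dv w'=\dv w$ and
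\begin{equation}\label{small.bound}
\|w'-w\|_\ell^2\lesssim\sum_{z\in\mathcal G}\cN_z(w_z)+\sum_{z\text{ small},\ z\notin\mathcal G}\cN_z(w).
\end{equation}
If $w$ and all the $w_z$ vanish on $B(x,2\ell)$, wherever defined, then $w'=0$ on $B(x,\ell)$.
\end{lem}

\begin{proof}
Holes of the same level are unrelated, so their balls $B_z^*$ are disjoint. For $z\in\mathcal G$ we have $B^*_z\subset D$. Let $S_z$ be the operator of Lemma \ref{l.local} for $B=B(x_z,t_z)$ and $F=\emptyset$, and put
\[
w^0:=w-\sum_{z\in\mathcal G}S_zw_z .
\]
This field vanishes on $\R^d\setminus D$ and on the holes in $\mathcal G$. We call these sets the obstacles.

Let $z\notin\mathcal G$ be small. We claim that $B_z^*$ meets at most one obstacle. If it meets $z'\in\mathcal G$, then $z$ and $z'$ are related. As $z'$ has level $1$, we have $z'\prec z$ and $t_z\leq t_{z'}$. Thus $B_z^*\subset B(x_{z'},3\Lambda t_{z'})\subset D$. If $B^*_z$ also met another $z''\in\mathcal G$, then $|x_{z'}-x_{z''}|\leq4\Lambda\max\{t_{z'},t_{z''}\}$, which is impossible for two holes of level $1$. This proves the claim.

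If $z\notin\mathcal G$ has level $j$, let $S_z$ be the operator for $B=B(x_z,\Lambda_jt_z)$, where $F$ is the obstacle that meets $B_z^*$, if there is one. Define
\[
w^j:=w^{j-1}-\sum_{z\notin\mathcal G\text{ of level }j}S_zw^{j-1}\quad(1\leq j\leq K),\qquad w':=w^K .
\]
Every $w^j$ vanishes on the obstacles and has the same divergence as $w$.

Let $z\notin\mathcal G$ have level $j$. We show by induction on $i\geq j$ that $w^i=0$ on $B(x_z,\Lambda_it_z)$. The case $i=j$ holds by construction. Suppose that $z'\notin\mathcal G$ has level $i+1$ and that $B(x_{z'},A\Lambda_{i+1}t_{z'})$ meets $B(x_z,\Lambda_{i+1}t_z)$. Then the two holes are related. Their levels force $z\prec z'$, so that $t_{z'}\leq t_z$. Since $(1+2A)\Lambda_{i+1}\leq\Lambda_i$, the first ball lies in $B(x_z,\Lambda_it_z)$, and hence $S_{z'}w^i=0$. This completes the induction. As $\Lambda_K=1$, the field $w'$ vanishes on all small holes.

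Put $e^j:=w^j-w$. Since $t_z\leq\ell$, Lemma \ref{l.local} gives $\|S_zv\|_\ell^2\lesssim\cN_z(v)$. The supports within each step are disjoint. With Lemma \ref{l.event}(ii), we get
\[
\|e^0\|_\ell^2\lesssim\sum_{z\in\mathcal G}\cN_z(w_z),\qquad
\|e^j-e^{j-1}\|_\ell^2\lesssim\sum_{z\notin\mathcal G}\cN_z(w+e^{j-1})\lesssim\sum_{z\notin\mathcal G}\cN_z(w)+\|e^{j-1}\|_\ell^2 .
\]
After $K$ steps this is \eqref{small.bound}. The last assertion follows from \eqref{erosion}, because $(2A+2A\sum_j\Lambda_j)\ell/L\leq\ell$.
\end{proof}

\begin{lem}\label{l.small.mean}
For every $\phi\in V$ there is, on $\mathcal S_\eps$, a field $\Psi'_\phi\in V$ that vanishes on the small holes and satisfies
\[
\E\bigl[\1_{\mathcal S_\eps}\|\Psi'_\phi-\Psi_\phi\|_\ell^2\bigr]\lesssim\delta_\eps\|\phi\|_\ell^2 .
\]
It depends only on $\phi$ and the small holes, and it vanishes on $B(x,\ell)$ if $\phi=0$ on $B(x,3\ell)$.
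\end{lem}

\begin{proof}
We apply Lemma \ref{l.small} with all the good holes, with $w=\Psi_\phi$ and with $w_z:=\Psi_\phi+Z_z-\phi(x_z)$. This is allowed because $Z_z=\phi(x_z)$ on the hole $z$. The vanishing property follows since $Z_z$ is supported in $B(x_z,\ell)$.

It remains to estimate the mean of the right-hand side of \eqref{small.bound}. All integrals below are over small holes. For $v\in H^1(\R^d)$, Fubini's theorem and $\|\phi(\cdot+h)-\phi\|\leq|h|\|\nabla\phi\|$ give
\begin{equation}\label{fubini}
\int\cN_z(v)\dd\nu\lesssim\gamma_\eps\ell^2\|\nabla v\|^2+\|v\|^2,\qquad\int\cN_z(\phi-\phi(x_z))\dd\nu\lesssim\gamma_\eps\|\phi\|_\ell^2 .
\end{equation}
Adding a point $z$ to $\Pi$ changes $\Psi_\phi$ into $\Psi_\phi-Z_z$. Every small hole is of one of the following three types.

\emph{Good holes.} By Mecke's formula, \eqref{fubini} and \eqref{zeta}, their contribution is at most
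\[
\int\E\,\cN_z\bigl(\phi-\phi(x_z)-\zeta_\phi\bigr)\dd\nu\lesssim\gamma_\eps\|\phi\|_\ell^2+\gamma_\eps\E\|\zeta_\phi\|_\ell^2+\E\|\zeta_\phi\|^2\lesssim\delta_\eps\|\phi\|_\ell^2 .
\]

\emph{Holes outside $\cM$.} Here $Z_z=0$ and $\dist(x_z,\partial D)<Lt_z$. Since $\Psi_\phi$ vanishes outside the Lipschitz domain $D$, Poincar\'e's inequality gives $\cN_z(\Psi_\phi)\lesssim\ell^2\int_{B(x_z,2Lt_z)}|\nabla\Psi_\phi|^2$. By Mecke's formula and Fubini's theorem, these holes contribute $\lesssim\gamma_\eps\E\|\Psi_\phi\|_\ell^2\lesssim\gamma_\eps\|\phi\|_\ell^2$.

\emph{Holes of level at least $2$.} By Mecke's formula for pairs, they contribute at most
\[
3\iint\1_{t_z\leq t_{z'}}\1_{|x_z-x_{z'}|\leq Lt_{z'}}\bigl(\E\,\cN_z(\Psi_\phi)+\cN_z(Z_z)+\cN_z(Z_{z'})\bigr)\dd\nu(z)\dd\nu(z').
\]
By \eqref{W.bounds},
\[
\cN_z(Z_z)\lesssim\ell^2t_z^{d-2}|\phi(x_z)|^2,\qquad\cN_z(Z_{z'})\lesssim\ell^2t_z^{d-2}|\phi(x_{z'})|^2\quad\text{if }t_z\leq t_{z'} .
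\]
For the second bound we use $|\nabla W|\lesssim1/r_{z'}\leq1/t_z$ if $r_{z'}\geq t_z$, and $\|\nabla W\|^2\lesssim r_{z'}^{d-2}$ otherwise.

In the first two terms we integrate in $z'$ first, which produces a factor $\lesssim\gamma_\eps$. The remaining integral is $\lesssim\|\phi\|_\ell^2$ by \eqref{fubini} and \eqref{zeta}. In the third term we integrate in $z$ first. This gives $\lesssim t_{z'}^d|\phi(x_{z'})|^2$, whose integral is $\lesssim\gamma_\eps\|\phi\|^2$.
\end{proof}

\subsection{Large holes}\label{s.large}
For small $\eps$, large holes satisfy $t_z=r_z>\ell/L$. We define
\[
\beta:=\frac{d-s}{2d},\qquad M:=\lceil1/\beta\rceil,\qquad C_*:=2(2A+1)^M,\qquad C_1:=1+C_0 .
\]
Fix $\Theta\geq4AC_*$ with $\Theta^\beta\geq2C_1$, and put $h_k:=\Theta^{-k}$. Fix $k_0\geq1$ with $C_*h_{k_0}\leq\min\{t_0,h_{k_0}^{1-\beta}\}$, and let $k_1$ be the largest $k$ with $h_k\geq\ell$.

For $k_0\leq k\leq k_1$, \emph{generation $k$} consists of the large holes with $h_{k+1}<4Lr_z\leq h_k$. Let $\gamma_k$ be $h_k^d$ times their expected number. Then $\sum_k\gamma_k\lesssim\gamma_\eps$. The generation is \emph{sparse} if, for each of its holes $z$, the ball $B(x_z,h_k^{1-\beta})$ contains at most $M$ centres of that generation.

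The expected number of centres of generation $k$ in a ball of radius $h_k^{1-\beta}$ is $\lesssim h_k^{d(1-\beta)-s}=h_k^{d\beta}$. By Mecke's formula, the generation fails to be sparse with probability $\lesssim\gamma_kh_k^{-d}h_k^{d\beta M}\leq\gamma_k$. Also, a hole with $4Lr_z>h_{k_0}$ exists with probability $\lesssim\gamma_\eps$. Let $\mathcal L_\eps$ be the event that every large hole belongs to a generation and that all generations are sparse. We have shown that
\[
\P(\mathcal L_\eps^c)\lesssim\gamma_\eps .
\]

Suppose that generation $k$ is sparse, and start from the balls $B(x_z,2h_k)$ of this generation. Whenever the $A$-dilates of two balls meet, we replace both by the $(2A+1)$-dilate of the larger one, which contains them. A ball formed from $i$ initial balls has radius at most $2(2A+1)^{i-1}h_k$. No ball is formed from more than $M$ of them: the first such ball would have radius at most $C_*h_k\leq h_k^{1-\beta}$, contradicting sparseness.

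We end with balls of radii in $[2h_k,C_*h_k]$ that cover the initial ones and have disjoint $A$-dilates. We define $T_kw:=w-\sum Sw$, where the sum runs over these balls and $S$ is the operator of Lemma \ref{l.local} with $F=\R^d\setminus D$. If generation $k$ is not sparse, we put $T_kw:=w$. In both cases $T_kw=w$ outside
\[
O_k:=\bigcup_{z\text{ in generation }k}B(x_z,AC_*h_k).
\]
Finally, let $T:=T_{k_1}\cdots T_{k_0}$. This operator preserves the divergence and the boundary condition on $\partial D$.

\begin{lem}\label{l.large}
For $\phi\in V$ we have $\E\|T\phi-\phi\|_\ell^2\lesssim\gamma_\eps\|\phi\|_\ell^2$. On $\mathcal L_\eps$, the field $T\phi$ vanishes on $B(x_z,r_z+3\ell)$ for every large hole $z$, and is supported within distance $Cr_{\max}$ of $\supp\phi$.
\end{lem}

\begin{proof}
Put $\phi_k:=T_k\cdots T_{k_0}\phi$ and $\phi_{k_0-1}:=\phi$. On $\mathcal L_\eps$, if $z$ is in generation $k$, then $\phi_k=0$ on $B(x_z,2h_k)$. By \eqref{erosion}, the later generations reduce this radius by at most $\sum_{j>k}2AC_*h_j\leq h_k$. Moreover $h_k\geq4Lr_z\geq r_z+3\ell$, which gives the vanishing property. The claim on the support also follows from \eqref{erosion}.

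Let $e_k:=\phi_k-\phi$, and write $\|\cdot\|_{\ell,O}$ for the norm $\|\cdot\|_\ell$ restricted to a set $O$. As $h_k\geq\ell$, Lemma \ref{l.local} gives $\|T_kw-w\|_\ell\lesssim\|w\|_{\ell,O_k}$. Since $e_k=e_{k-1}$ outside $O_k$, it follows that
\[
\|e_k\|_\ell^2\leq\|e_{k-1}\|_\ell^2+C\|e_{k-1}\|_{\ell,O_k}^2+C\|\phi\|_{\ell,O_k}^2 .
\]
The set $O_k$ is independent of $e_{k-1}$, and $\P(x\in O_k)\lesssim\gamma_k$ for every $x$. Therefore
\[
\E\|e_k\|_\ell^2\leq(1+C\gamma_k)\,\E\|e_{k-1}\|_\ell^2+C\gamma_k\|\phi\|_\ell^2 .
\]
Iterating, we get $\E\|e_{k_1}\|_\ell^2\leq(e^{C\sum_k\gamma_k}-1)\|\phi\|_\ell^2\lesssim\gamma_\eps\|\phi\|_\ell^2$, regardless of the number of generations.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.admissible}]
Let $\mathcal A_\eps:=\mathcal S_\eps\cap\mathcal L_\eps$ and $P_\eps\phi:=\Psi'_{T\phi}$. By Lemmas \ref{l.small.mean} and \ref{l.large}, on $\mathcal A_\eps$ this field lies in $V_\eps$ and has the stated support. We decompose
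\[
P_\eps\phi-\Psi_\phi=(\Psi'_{T\phi}-\Psi_{T\phi})+\Psi_{T\phi-\phi}.
\]
The field $T\phi$ depends only on the large holes. Conditionally on them, we may therefore apply Lemma \ref{l.small.mean} to $T\phi$ and \eqref{zeta} to $T\phi-\phi$. This gives
\[
\E\bigl[\1_{\mathcal A_\eps}\|P_\eps\phi-\Psi_\phi\|_\ell^2\bigr]\lesssim\delta_\eps\E\|T\phi\|_\ell^2+\E\|T\phi-\phi\|_\ell^2\lesssim\delta_\eps\|\phi\|_\ell^2 .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t.pressure}}\label{s.pressure}

We keep $\mathcal E_\eps=\mathcal A_\eps\cap\mathcal P_\eps$ and set $\Lambda_*:=4LAC_*\Theta$. Then $\hat D^\eps$ is disjoint from all the sets $O_k$ and $B_z^*$, and $\E|D\setminus\hat D^\eps|\lesssim\gamma_\eps$. We work on $\mathcal E_\eps$.

\smallskip
\noindent\emph{Step 1: An inverse of the divergence.} Let $g\in C_c^\infty(\hat D^\eps)$ have mean zero. We claim that there is $w\in H^1_0(D^\eps)$ with
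\begin{equation}\label{inverse}
\dv w=g,\qquad\|w\|_\ell\lesssim\|g\| .
\end{equation}
Let $v:=\mathcal B_Dg$, which is divergence-free in each $O_k$, and put $v_k:=T_k\cdots T_{k_0}v$. By sparseness, generation $k$ has $\lesssim h_k^{-d(1-\beta)}$ holes, so that $|O_k|^{1/d}\lesssim h_k^\beta$. Lemma \ref{l.local} gives $\|v_k\|_{L^{2^*}}\leq C_1^k\|v\|_{L^{2^*}}$. By H\"older's inequality and the choice of $\Theta$,
\[
\|v_k-v_{k-1}\|\lesssim\|v_{k-1}\|_{L^2(O_k)}\lesssim h_k^\beta C_1^k\|v\|_{L^{2^*}}\lesssim2^{-k}\|g\| .
\]
Hence $\|v_k\|\lesssim\|g\|$ for all $k$. Again by Lemma \ref{l.local},
\[
h_k\|\nabla v_k\|\leq C_1h_k\|\nabla v_{k-1}\|+C_0\|v_{k-1}\|\leq\tfrac12h_{k-1}\|\nabla v_{k-1}\|+C\|g\| .
\]
As $h_{k_1}\geq\ell$, we conclude that $\|Tv\|_\ell\lesssim\|g\|$.

As in Lemma \ref{l.large}, the field $Tv$ vanishes within distance $3\ell$ of the large holes. We apply Lemma \ref{l.small} to $Tv$ with $\mathcal G=\emptyset$. In view of Lemma \ref{l.event}(ii), the resulting field satisfies \eqref{inverse}.

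\smallskip
\noindent\emph{Step 2: Conclusion.} By \eqref{inverse}, every such $g$ has integral zero on each component of $D^\eps$. Thus $\hat D^\eps$ lies in a single component.

In that component, the equation $\dv\tilde w=g$ has a smooth compactly supported solution, for which \eqref{stokes} gives $(p_\eps,g)=a(U_\eps,\tilde w)-(f,\tilde w)$. The same identity holds for $w$, because $w-\tilde w\in V_\eps$. We write $\bar u=\bar u_\eps$ and use $f=\mu u+\nabla p$ to obtain
\begin{align*}
(p_\eps-p+\pi_{\bar u},g)={}&a(U_\eps-\Psi_{\bar u},w)+\bigl[a(\Psi_{\bar u},w)-b(\bar u,w)+(\pi_{\bar u},\dv w)\bigr]\\
&+a(\bar u,w)+(\mu_\eps\bar u-\mu u,w).
\end{align*}
By Lemma \ref{l.residual}, \eqref{inverse} and duality,
\[
\inf_c\|p_\eps-p-c\|_{L^2(\hat D^\eps)}\lesssim\|\pi_{\bar u}\|+\|U_\eps-\Psi_{\bar u}\|_\ell+X_{\bar u}+\mathfrak b_\eps^{1/2}+\ell^2\|u\| .
\]
By \eqref{key} and Lemma \ref{l.residual}, the mean square of the right-hand side on $\mathcal E_\eps$ is $\lesssim(\delta_\eps+\ell^2)\|u\|^2+\mathfrak b_\eps$. Lemma \ref{l.brinkman} finishes the proof. \qed

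\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l.radii}]
Condition \eqref{T} gives $\P(\rho>\tau)\lesssim\tau^{-s}$, and hence $\E[\rho^m]<\infty$. The first three bounds in \eqref{moments} follow from this, from $\ell^2\eps^{-d}\eps^{\alpha(d-2)}=1$, and from $\eps^\alpha/\ell\leq\eps^{\alpha-1}$. For the fourth,
\[
\E[\rho^{d-2}\1_{\rho>\eps^{-\alpha}}]\lesssim\eps^{\alpha(s-d+2)}=\ell^2 .
\]

We have $\gamma_\eps\geq\eps^{d(\alpha-1)}\E[\min\{\rho,1\}^d]$. Moreover, $\omega(r)=r^d$ for $r\geq\ell$ and $\omega(r)\leq2r^m\ell^{d-m}$ for $r\leq\ell$. These facts give the inequalities in \eqref{volume}. By \eqref{T} and dominated convergence,
\[
\gamma_\eps=d\int_0^1\tau^{d-1-s}\,(\tau\eps^{-\alpha})^s\,\P(\rho>\tau\eps^{-\alpha})\dd\tau\longrightarrow0 .
\]

Assume \eqref{M}. Summing two geometric series gives $\sum_{n\geq0}\vartheta^{-nd}\min\{\vartheta^{n\alpha}\rho,1\}^d\lesssim_\vartheta1+\rho^s$, so that $\sum_n\delta_{\vartheta^n}<\infty$. Finally, $\sum_n2^{nd}\,\P(\rho>h2^{n\alpha})<\infty$ for every $h>0$. The Borel--Cantelli lemma, applied to the points of $\Phi$ in $B(0,2^{n+1}\sup_D|x|)$, shows that $r_{\max}\to0$.
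\end{proof}

\begin{proof}[Proof of Lemma \ref{l.local}]
Let $\eta$ be a standard cut-off for $B$ in $2B$. In the scalar case we take $Sw:=\eta w$. In the vector case we define
\[
S^0_Bw:=\eta w-\mathcal B_{2B\setminus\overline B}(\nabla\eta\cdot w).
\]
This makes sense because $\nabla\eta\cdot w=\dv(\eta w)$ has mean zero on the annulus. The required bounds follow by scaling and Sobolev's inequality. If $F\cap2B=\emptyset$, we take $S=S_B^0$. If $B\subset F$, we take $S=0$. In the remaining cases there is a point $y\in\partial F\cap2B$, and $B\subset B(y,3t)$.

Let $\Gamma\geq1$ be a Lipschitz constant for the local graphs describing $\partial D$. For $A_1=A_1(\Gamma)$ large enough there is a smooth $\psi\geq0$, supported in $B(y,A_1t)$, with
\[
\psi=3(1+\Gamma)t\ \text{ on }B(y,3t),\qquad|\nabla\psi|\leq\tfrac12,\qquad|\nabla^2\psi|\lesssim t^{-1}.
\]
We set $A:=2(8A_1+2)$. If $F$ is a ball of radius less than $4A_1t$, then $F\subset B':=(8A_1+2)B$, and we take $S=S^0_{B'}$.

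Otherwise, provided that $t_0$ is small, $F\cap B(y,A_1t)$ is the part of this ball that lies above a $\Gamma$-Lipschitz graph through $y$, in some direction $e$. The map $\chi(x):=x+\psi(x)e$ is a diffeomorphism of $\R^d$ that equals the identity outside $B(y,A_1t)$. It maps both $F$ and $B(y,3t)$ into $F$. The Piola transform
\[
\tilde w:=(\det\nabla\chi)(\nabla\chi)^{-1}\,w\circ\chi
\]
satisfies $\dv\tilde w=(\det\nabla\chi)\,(\dv w)\circ\chi=0$. It vanishes on $B$ and on $F\cap AB$, and it equals $w$ outside $B(y,A_1t)$. We take $Sw:=w-\tilde w$. The bounds follow from those on $\psi$ by a change of variables.
\end{proof}

\end{document}
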